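\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\def \co{\colon\!}
\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Virtual Legendrian isotopy and fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A \emph{virtual Legendrian link} is a Legendrian link in the spherical
cotangent bundle of a closed oriented surface, considered up to Legendrian
isotopy and up to surgeries on the surface that miss the front. Chernov and
Sadykov proved that it has exactly one irreducible representative.

We give a short proof of their theorem. Each end of a Legendrian isotopy
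determines a covering of the surface. We lift the isotopy to the fiber product
of the two coverings and apply induction on the number of crossings. The
argument uses neither geodesics nor surgery on intersecting curves, and it has
no exceptional cases.
\end{abstract}
\maketitle
\leftline{\em \Small 2020 Mathematics Subject Classification.
Primary: 53D10, 57K12. Secondary: 57K33}

\leftline{\em \Small Keywords: virtual Legendrian links, destabilization,
Carter surface, coverings}

\section{Introduction}

Consider a Legendrian link $L$ in the spherical cotangent bundle
$\pi\co ST^*M\to M$ of a closed oriented surface $M$, which need not be
connected. The projection $\pi L$ is the \emph{front} of $L$. Given a simple
closed curve $A\subset M$ that misses the front, we may cut $M$ along $A$ and
glue a disc to each of the two new boundary circles. This turns $L$ into a link
over a new surface, called the \emph{destabilization} of $L$ along $A$. The
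inverse operation is a \emph{stabilization}. A destabilization is
\emph{trivial} if $A$ bounds a disc disjoint from the front. A component of
$M$ is \emph{naked} if it is disjoint from the front.

We call two links \emph{equivalent} if they are related by Legendrian
isotopies, orientation preserving diffeomorphisms of the underlying surfaces,
and addition or removal of naked spheres. For example, a trivial
destabilization produces an equivalent link. Links related by equivalences,
stabilizations and destabilizations are \emph{virtually Legendrian isotopic};
this notion was introduced by Cahn and Levi~\cite{CahnLevi}. A link is
\emph{irreducible} if no link Legendrian isotopic to it has a non-trivial
destabilization. This property depends only on the equivalence class.

The purpose of this note is to give a simple proof of the following Legendrian
counterpart of the Kuperberg Theorem~\cite[Theorem~1]{GK}.

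\begin{theorem}[Chernov--Sadykov {\cite[Theorem~1]{CS}}]\label{th:main}
Up to equivalence, there is exactly one irreducible link in each virtual
Legendrian isotopy class. Every link in the class can be brought to it by
destabilizations and Legendrian isotopies alone.
\end{theorem}

As observed in \cite{CS}, this answers two questions raised in
\cite{CahnLevi}.

\begin{corollary}\label{c:knots}
Let $K_0$ and $K_1$ be virtually Legendrian isotopic knots in $ST^*M$, where
$M$ is connected and has the least genus possible for their class. Then an
orientation preserving diffeomorphism of $M$ takes $K_0$ to a knot Legendrian
isotopic to $K_1$. If $M=S^2$, then $K_0$ itself is Legendrian isotopic to
$K_1$.
\end{corollary}

Indeed, a non-trivial destabilization of a knot either lowers the genus or
splits off a naked surface of positive genus, whose genus can then be lowered.
Hence both knots are irreducible. For the last claim, recall that every
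orientation preserving diffeomorphism of $S^2$ is isotopic to the
identity~\cite{Smale}.

The only earlier proof of Theorem~\ref{th:main} known to us is that of
\cite{CS}. It compares destabilizations of two isotopic links along two curves.
The sphere and the curves that bound discs are treated separately. In the
remaining case the curves are made geodesic, two covering arguments bring the
links to a common position off both curves, and the intersections of the
curves are then removed by surgery. We do not compare the curves at all.
Instead, we destabilize each link as far as its front permits, and compare the
results by means of one fiber product.

Several ingredients are borrowed. The idea of lifting a Legendrian isotopy to
the covering associated with a subsurface, and of identifying that covering
with a part of the destabilized surface, is due to Chernov and
Sadykov~\cite{CS, CSconj}. Lemma~\ref{l:cover} is a version of it, and we prove
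it in full. The reduction in section~\ref{s:2} is Newman's diamond
argument~\cite{Newman}, which is also used in \cite{GK} and \cite{CS}. Carter
surfaces come from \cite{Carter, CKS}, and appear for fronts in
\cite{CahnLevi}. Passing to a covering erases some of the crossings; in this
respect our induction is related to Turaev's coverings of virtual
strings~\cite{Turaev}, and to Manturov's parity projection~\cite{Manturov} and
its uses in \cite{BR, CSproj}. The step that we believe to be new is the fiber
product argument of section~\ref{s:3}.

In section~\ref{s:2} we reduce Theorem~\ref{th:main} to a statement about a
single Legendrian isotopy, Theorem~\ref{th:diamond}. In section~\ref{s:3} we
deduce that statement from Lemmas~\ref{l:lift} and \ref{l:cover}. The proof of
Lemma~\ref{l:cover} is given in section~\ref{s:4}.

\section{A reformulation in terms of Carter surfaces}\label{s:2}

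We write $L\searrow L'$, and call $L'$ a \emph{descendant} of $L$, if $L'$ is
obtained from $L$ by a finite, possibly empty, sequence of equivalences and
destabilizations.

A link is \emph{generic} if the only singularities of its front are finitely
many semicubical cusps and, away from them, finitely many transverse double
points. It is standard that any Legendrian link becomes generic after an
arbitrarily small Legendrian isotopy. In the next definition $M$ is any
oriented surface without boundary; it may be non-compact and non-connected.

\begin{definition}
Let $L$ be a generic link in $ST^*M$, and let $F\subset M$ be a compact regular
neighborhood of its front. The \emph{Carter surface} of $L$ is the closed
oriented surface $\widehat F$ obtained by gluing a disc to each boundary circle
of $F$. We write $\widehat L$ for $L$ regarded as a link in $ST^*\widehat F$.
\end{definition}

The link $\widehat L$ is defined up to an orientation preserving diffeomorphism
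of the surface, and equalities between such links are understood in this
sense. It depends only on an arbitrarily small neighborhood of the front. In
particular, a destabilization of $L$ does not change $\widehat L$. If $M$ is
closed, then
\begin{equation}\label{eq:carter}
L\searrow \widehat L.
\end{equation}
To see this, destabilize along all the circles of $\partial F$. The result is
the disjoint union of $\widehat F$ and some naked components, which we
destabilize to spheres and remove.

\begin{theorem}\label{th:diamond}
Let $M$ be an oriented surface without boundary, possibly non-compact and
non-connected. If generic links $L_0$ and $L_1$ are Legendrian isotopic in
$ST^*M$, then $\widehat L_0$ and $\widehat L_1$ have a common descendant.
\end{theorem}

\begin{lemma}\label{l:newman}
Theorem~\ref{th:diamond} implies Theorem~\ref{th:main}.
\end{lemma}
\begin{proof}
For an $n$-component link $L$ over a closed surface $M$, put
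\[
\kappa(L)=2g+n-m,
\]
where $g$ is the sum of the genera of the components of $M$, and $m$ is the
number of components other than naked spheres. Since $m\le g+n$, we have
$\kappa\ge 0$. Equivalences preserve $\kappa$, and a non-trivial
destabilization decreases it. Indeed, if the curve is non-separating, then $g$
drops by one and $m$ drops by at most one. If it is separating, then $g$ is
unchanged and $m$ grows by one. Hence isotopies and finitely many
destabilizations bring any link to an irreducible one.

We show by induction on $\kappa(L)$ that any two irreducible descendants $R_0$
and $R_1$ of $L$ are equivalent. If $L$ is irreducible, then both are
equivalent to $L$. Otherwise, consider the first non-trivial destabilization on
the way from $L$ to $R_i$, for $i=0,1$. We may assume that it is applied to a
link $L_i$ Legendrian isotopic to $L$ in $ST^*M$. Denote its result by $L_i'$,
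so that $L_i'\searrow R_i$ and $\kappa(L_i')<\kappa(L)$. We may also assume
that $L_i$ is generic, since a small isotopy keeps the front off the
destabilizing curve and changes $L_i'$ only by an isotopy. By
\eqref{eq:carter},
\[
L_i'\searrow \widehat{L_i'}=\widehat L_i .
\]
By Theorem~\ref{th:diamond}, the links $\widehat L_0$ and $\widehat L_1$ have a
common descendant, and therefore a common irreducible descendant $R$. Both $R$
and $R_i$ are irreducible descendants of $L_i'$, so they are equivalent by the
induction hypothesis. Thus $R_0$ is equivalent to $R_1$.

It follows that the irreducible descendant of a link is unchanged, up to
equivalence, by equivalences and destabilizations, and hence also by
stabilizations. It is therefore the same for all links in a virtual Legendrian
isotopy class. Since an irreducible link is its own irreducible descendant,
Theorem~\ref{th:main} follows.
\end{proof}

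\section{Proof of Theorem~\ref{th:main}}\label{s:3}

By Lemma~\ref{l:newman}, it remains to prove Theorem~\ref{th:diamond}. From now
on $M$ is as in that theorem. Coverings are not required to be connected or
surjective, and they carry the orientation pulled back from the base.

We parametrize links by a finite disjoint union of circles $C$. Thus a
Legendrian isotopy is a smooth family of Legendrian embeddings
$L_t\co C\to ST^*M$, $t\in [0,1]$, and a front is a map $C\to M$. The set of
\emph{crossings} of a generic link $L$ is the finite set
\[
\Cr(L)=\bigl\{\{s,s'\}\subset C \ :\ s\ne s',\ \pi L(s)=\pi L(s')\bigr\}.
\]

An orientation preserving local diffeomorphism $p\co N\to M$ identifies $ST^*N$
with the pullback of $ST^*M$, and induces a local contactomorphism
$p_*\co ST^*N\to ST^*M$. Therefore each lift of the front $\pi L\co C\to M$ to
$N$ is the front of a unique map $K\co C\to ST^*N$ with $p_*K=L$. We call $K$ a
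\emph{lift} of $L$. It is a Legendrian embedding because $L$ is one. In the
same way, a lift of the family of fronts of a Legendrian isotopy defines a
Legendrian isotopy in $ST^*N$. In particular, when $p$ is a covering, a lift of
either end of a Legendrian isotopy extends to a lift of the whole isotopy.

\begin{lemma}\label{l:lift}
A lift $K$ of a generic link $L$ is generic, and $\Cr(K)\subseteq\Cr(L)$. If
$\Cr(K)=\Cr(L)$, then $\widehat K=\widehat L$.
\end{lemma}
\begin{proof}
The first assertion holds because $p$ is a local diffeomorphism and
$p\circ\pi K=\pi L$. If $\Cr(K)=\Cr(L)$, then $p$ is injective on the front of
$K$. A local diffeomorphism that is injective on a compact set is injective
near that set. Hence $p$ restricts to an orientation preserving diffeomorphism
between neighborhoods of the two fronts, and it takes $K$ to $L$.
\end{proof}

The next lemma provides a covering over which every isotopy of the link can be
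carried out in its Carter surface.

\begin{lemma}\label{l:cover}
For every generic link $L$ in $ST^*M$ there are a covering $p\co N\to M$ and a
lift $K$ of $L$ such that
\begin{enumerate}
\item[(a)] $\Cr(K)=\Cr(L)$, and
\item[(b)] $\widehat L\searrow\widehat{K'}$ for every generic link $K'$ that is
Legendrian isotopic to $K$ in $ST^*N$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{l:cover} in section~\ref{s:4}.

\begin{proof}[Proof of Theorem~\ref{th:diamond}]
We use induction on the number of crossings of $L_0$, for all surfaces $M$
simultaneously. Let $L_t$ be a Legendrian isotopy from $L_0$ to $L_1$. For
$i=0,1$, apply Lemma~\ref{l:cover} to $L_i$ to obtain a covering
$p_i\co N_i\to M$ and a lift $K^i_i$ of $L_i$. Extend $K^i_i$ to a lift $K^i_t$
of the isotopy $L_t$. Now form the fiber product
\[
P=\{(x,y)\in N_0\times N_1 \ :\ p_0(x)=p_1(y)\},
\qquad\qquad
\begin{CD}
P @>>> N_1\\
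@VVV @VV{p_1}V\\
N_0 @>{p_0}>> M.
\end{CD}
\]
It is a surface without boundary. With the orientation pulled back from $M$,
all four maps are orientation preserving local diffeomorphisms. The family of
fronts $(\pi K^0_t,\pi K^1_t)\co C\to P$ defines a Legendrian isotopy $J_t$ in
$ST^*P$ that lifts each of $K^0_t$, $K^1_t$ and $L_t$. Its ends are generic by
Lemma~\ref{l:lift}. Two points of $P$ coincide exactly when both of their
coordinates do, so
\[
\Cr(J_t)=\Cr(K^0_t)\cap\Cr(K^1_t)\qquad\text{for } t=0,1.
\]
By Lemmas~\ref{l:lift} and \ref{l:cover}(a), we have
$\Cr(K^1_0)\subseteq\Cr(L_0)=\Cr(K^0_0)$. Hence $\Cr(J_0)=\Cr(K^1_0)$, and by
symmetry $\Cr(J_1)=\Cr(K^0_1)$. Lemmas~\ref{l:cover}(b) and \ref{l:lift} now
give
\begin{equation}\label{eq:swap}
\widehat L_1\searrow \widehat{K^1_0}=\widehat J_0
\qquad\text{and}\qquad
\widehat L_0\searrow \widehat{K^0_1}=\widehat J_1 .
\end{equation}

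Suppose that $\Cr(J_0)=\Cr(L_0)$; this is automatic when $L_0$ has no
crossings. Then $\widehat J_0=\widehat L_0$ by Lemma~\ref{l:lift}, and
\eqref{eq:swap} shows that $\widehat L_0$ itself is a common descendant of
$\widehat L_0$ and $\widehat L_1$.

Otherwise $J_0$ has fewer crossings than $L_0$. By the induction hypothesis,
applied to the isotopy $J_t$, the links $\widehat J_0$ and $\widehat J_1$ have
a common descendant. By \eqref{eq:swap}, it is a descendant of both
$\widehat L_1$ and $\widehat L_0$.
\end{proof}

\section{Proof of Lemma~\ref{l:cover}}\label{s:4}

We need one classical fact: a connected oriented surface without boundary and
with $H_1(\,\cdot\,;\Z)=0$ is diffeomorphic to $S^2$ or to $\R^2$. For closed
surfaces this follows from their classification. An open surface has free
fundamental group, so it is simply connected if $H_1=0$, and then it is a
plane; see \cite[Chapter~I]{AS}.

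\begin{proof}[Proof of Lemma~\ref{l:cover}]
Let $F$ be a compact regular neighborhood of the front of $L$, and let
$F_1,\dots,F_k$ be its components. Denote by $M_j$ the component of $M$ that
contains $F_j$; the surfaces $M_j$ need not be distinct. Let $N_j\to M_j$ be the
connected covering that corresponds to the image of
$\pi_1F_j\to\pi_1M_j$. The inclusion of $F_j$ lifts to an embedding
$F_j\to N_j$ that is surjective on fundamental groups. Put
$N=N_1\sqcup\dots\sqcup N_k$, and regard $F$ as a subsurface of $N$ by means of
these embeddings. Then $L$ becomes a link $K$ in $ST^*N$. It is a lift of $L$
with the same crossings, which proves (a).

We claim that $N$ is the Carter surface $\widehat F$ with finitely many points
outside $F$ removed. The inclusion $F\subset N$ is bijective on $H_0$ and
surjective on $H_1$, so $H_1(N,F)=0$. Let $E$ be a component of
$N\setminus\Int F$. By excision, $H_1(E,\partial E)=0$. Hence
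$H_0(\partial E)\to H_0(E)$ is injective. The boundary $\partial E$ is
non-empty, since every component of $N$ meets $F$. Thus $\partial E$ is a
single circle of $\partial F$. Glue a disc $D$ to $E$ along this circle. Then
\[
H_1(E\cup D)\cong H_1(E\cup D,D)\cong H_1(E,\partial E)=0,
\]
so $E\cup D$ is a sphere or a plane. Therefore $E$ is a closed disc, or a
closed disc with one interior point removed. This proves the claim.

The open embedding $N\subset\widehat F$ takes $K$ to $\widehat L$. It therefore
takes a generic link $K'$ Legendrian isotopic to $K$ to a link Legendrian
isotopic to $\widehat L$ in $ST^*\widehat F$, and it does not change
$\widehat{K'}$. Applying \eqref{eq:carter} to that link over the closed surface
$\widehat F$, we obtain $\widehat L\searrow\widehat{K'}$. This proves (b).
\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\begin{remark}
We never needed $\pi_1F_j\to\pi_1M_j$ to be injective, and each component of
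the front received a covering of its own. This is why spheres, contractible
destabilizing curves and split links require no separate treatment.
\end{remark}

\begin{remark}
Contact geometry entered only through the existence of generic fronts and
through the naturality of $ST^*M$ under local diffeomorphisms. The same
argument therefore applies to links in $M\times[0,1]$ up to isotopy, where it
proves the Kuperberg Theorem~\cite{GK} by two-dimensional methods. It also
applies to collections of closed curves in $M$ up to homotopy, where it gives
the uniqueness theorem of Ilyutko, Manturov and Nikonov for flat virtual links,
as stated in \cite[Lemma~2.1]{CFS}.
\end{remark}

\end{document}
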